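\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Jump}{Jump}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cluster points of toric jumping numbers]{Cluster points of toric jumping numbers: \\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kim and Seo determined the cluster points of the jumping numbers of a toric plurisubharmonic function in dimension $2$. We give a short proof of their theorem, starting from the definition of a multiplier ideal. An integral over a polydisk computes the integrability threshold of each monomial. These thresholds form a locally finite family of monotone sequences, and the cluster points are the finite limits which these sequences do not attain. We also show by an example that in dimension $3$ the cluster points need not form a discrete set.
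\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\vp$ be a plurisubharmonic (\emph{psh}) function near $0\in\CC^n$. For $c>0$, the multiplier ideal $\JJ(c\vp)_0$ is formed by the holomorphic germs $f$ for which $|f|^2e^{-2c\vp}$ is integrable near $0$. It shrinks as $c$ grows, and the values of $c$ where it changes make up the set $\Jump(\vp)_0$ of jumping numbers.

For divisors and ideals, the case studied by Ein, Lazarsfeld, Smith and Varolin \cite{ELSV}, the jumping numbers have no cluster point. Examples with cluster points were given in \cite[Example 5.10]{ELSV} for a graded system of ideals, and by Guan and Li \cite{GL} for a psh function. Kim and Seo \cite{KS} explained both examples by the following theorem.

\begin{theorem}[Kim and Seo; see Theorem~\ref{main} for the precise form]\label{intro}
Let $\vp$ be a toric psh function on the unit bidisk, and let $x=x_0$ and $y=y_0$ be the asymptotes of its Newton convex body $P(\vp)$. If the line $x=x_0$ misses $P(\vp)$ and is not a coordinate axis, then every positive integer multiple of $1/x_0$ is a cluster point of $\Jump(\vp)_0$. The same holds for $y=y_0$ and $1/y_0$, and there are no other cluster points.
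\end{theorem}

The proof in \cite{KS} rests on the description of toric multiplier ideals by Guenancia \cite[Theorem A]{G} and Rashkovskii \cite[Proposition 3.1]{R}, which extends Howald's theorem \cite{H}. That description is obtained in \cite{G} from the Hahn--Banach theorem and the differentiability of concave functions along almost every ray, and in \cite{R} from the semicontinuity theorem of \cite{DK}. Given a cluster point, Kim and Seo choose interlacing sequences of coefficients and of lattice points, extract a subsequence lying on a line, and identify that line as an asymptote. For the converse they construct such sequences. Seo \cite{S} later carried this method to higher dimensions.

The purpose of this note is to simplify both the analytic and the combinatorial part of the proof.

\begin{enumerate}
\item Only the threshold at which a monomial leaves $\JJ(c\vp)_0$ is needed. We compute it in a few lines from the fact that $\vp$ is nondecreasing in each $|z_i|$ (Lemma~\ref{threshold}).

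\item Along a row or a column of the lattice, the thresholds form a monotone sequence, and only finitely many rows and columns are needed to obtain all thresholds below a given bound. Computing the limit of one such sequence therefore gives both implications and the list of cluster points at once. No auxiliary sequences or subsequences are chosen.
\end{enumerate}

The proof uses no result of \cite{KS}, and it uses neither the theorem of Guenancia and Rashkovskii nor the openness theorem of Guan and Zhou \cite{GZ}. The uncountably many examples obtained in \cite{KS} through Siu psh functions and a theorem of Boucksom can be replaced by an explicit family (Example~\ref{family}).

\begin{remark}
Several of the ingredients have earlier sources. Reading jumping numbers from the dilates of a Newton body is the method of \cite{ELSV} for monomial ideals. Fixing one exponent while the other grows is the mechanism of \cite[Example 5.10]{ELSV}, and it also underlies the proof in \cite{KS}. The statement of Lemma~\ref{threshold} is contained in \cite{G} and \cite{R}, and for the monomial $1$ it goes back to Kiselman \cite{Ki}. Its main step is that square integrability implies a pointwise bound. This appears in \cite[Remark 1.16]{G} as a consequence of the theorem proved there. We prove it directly, by the familiar device of restricting an integral to a polydisk.
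\end{remark}

Section 2 computes the thresholds and Section 3 relates them to jumping numbers. In Section 4 we prove Theorem~\ref{intro}, and then comment on higher dimensions.

\section{Multiplier ideals and toric psh functions}

\subsection{Newton convex bodies}

Let $\DD$ be the unit disk, $\DD_*=\DD\setminus\{0\}$ and $\one=(1,\ldots,1)$. Throughout, $\vp\not\equiv-\infty$ is a psh function on $\DD^n$ which is \emph{toric}, that is, a function of $|z_1|,\ldots,|z_n|$ alone. As is standard, on $\DD_*^n$ we can write
$$\vp(z)=\widehat\vp(\log|z_1|,\ldots,\log|z_n|),$$
where $\widehat\vp:\RR^n_{<0}\to\RR$ is convex and nondecreasing in each variable. With the notation $|z|^\lambda=\prod|z_i|^{\lambda_i}$, the domain of the Legendre transform of $\widehat\vp$ is
$$Q=\{\lambda\in\RR^n : |z|^\lambda e^{-\vp(z)} \text{ is bounded on } \DD_*^n\}.$$
Its closure $P=P(\vp)$ is the \textbf{Newton convex body} of $\vp$, as in \cite[\S 2.3]{KS}.

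The set $Q$ is nonempty since $\widehat\vp$ has an affine minorant. It lies in $\RR^n_{\ge0}$ since $\widehat\vp$ is nondecreasing, and $Q+\RR^n_{\ge0}\subset Q$ since $|z_i|<1$. The closed set $P$ inherits these three properties.

For $a\in\ZZ^n_{>0}$, put $\tau(a)=\sup\{c>0 : a/c\in P\}$. By the properties just listed, $0<\tau(a)\le\infty$, and for every real $c>0$,
\begin{equation}\label{gauge}
\tau(a)\ge c \iff a/c\in P .
\end{equation}
Moreover $\tau$ is nondecreasing in each variable, and $\tau(ka)=k\tau(a)$ for $k\in\ZZ_{>0}$.

\subsection{Thresholds of monomials}

\begin{lemma}\label{threshold}
For $a\in\ZZ^n_{>0}$ and $c>0$, we have
$$c<\tau(a)\ \Longrightarrow\ z^{a-\one}\in\JJ(c\vp)_0\ \Longrightarrow\ c\le\tau(a).$$
\end{lemma}

\begin{proof}
Let $c<c'<\tau(a)$. Since $a/c'$ is a limit of points of $Q$, there is $\lambda\in Q$ with $c\lambda_i<a_i$ for all $i$. Then
$$|z^{a-\one}|^2e^{-2c\vp}\le C\prod_i|z_i|^{2(a_i-c\lambda_i)-2},$$
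and the right hand side is integrable on $\DD^n$.

Now suppose that $|w^{a-\one}|^2e^{-2c\vp(w)}$ has a finite integral $M$ over $r\DD^n$ for some $0<r<1$. For $z\in\DD^n_*$, the polydisk $\Delta_z=\{w : |w_i|<r|z_i| \text{ for all } i\}$ lies in $r\DD^n$, and $\vp\le\vp(z)$ on it. Hence
\begin{equation}\label{box}
M\ \ge\ \int_{\Delta_z}|w^{a-\one}|^2e^{-2c\vp(w)}\,dV(w)\ \ge\ e^{-2c\vp(z)}\prod_i\frac{\pi\,(r|z_i|)^{2a_i}}{a_i}.
\end{equation}
So $|z|^{a/c}e^{-\vp(z)}$ is bounded, which means that $a/c\in Q\subset P$.
\end{proof}

\section{Jumping numbers and thresholds}

\begin{definition}\label{def}
A number $c>0$ belongs to $\Jump(\vp)_0$ if the map $t\mapsto\JJ(t\vp)_0$ is not constant on any open interval containing $c$.
\end{definition}

This is the usual notion; see Remark~\ref{right} below. Let $\Lambda$ be the set of finite values of $\tau$ on $\ZZ^n_{>0}$. The next statement corresponds to \cite[Proposition 3.3]{KS}, and the reduction to monomials in its proof is the standard one (cf.\ \cite{G}, \cite{R}).

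\begin{lemma}\label{closure}
The set $\Jump(\vp)_0$ is the closure of $\Lambda$ in $\RR$. In particular, $\Jump(\vp)_0$ and $\Lambda$ have the same cluster points.
\end{lemma}

\begin{proof}
A germ $f=\sum f_\alpha z^\alpha$ lies in $\JJ(t\vp)_0$ if and only if all the monomials occurring in it do. Necessity follows from Parseval's identity on a small polydisk,
$$\int|f|^2e^{-2t\vp}=\sum_\alpha|f_\alpha|^2\int|z^\alpha|^2e^{-2t\vp}.$$
Sufficiency holds because, by Dickson's lemma, $f$ is in the ideal generated by finitely many of its monomials.

Thus $\JJ(t\vp)_0$ is constant on an open interval $U\subset\RR_{>0}$ if and only if the monomials it contains are the same for all $t\in U$. By Lemma~\ref{threshold}, this happens if and only if $U\cap\Lambda=\emptyset$. Finally, $0$ is not in the closure of $\Lambda$ since $\tau\ge\tau(\one)>0$.
\end{proof}

\begin{remark}\label{right}
In \cite{KS}, the jumping numbers are the positive endpoints of the maximal intervals on which $\JJ(t\vp)_0$ is constant. That definition presupposes the consequence of \cite{GZ} that $\JJ(t\vp)_0$ is constant on some $[c,c+\delta)$ for each $c$. Given this fact, it is the same as Definition~\ref{def}.

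We do not use this fact below, but for toric $\vp$ it also follows from \eqref{box}. Suppose that $z^{a-\one}\in\JJ(c\vp)_0$. The integral in \eqref{box} tends to $0$ with the volume of $\Delta_z$. So the concave function $G(u)=\langle a,u\rangle-c\widehat\vp(u)$ on $\RR^n_{<0}$ is bounded above and tends to $-\infty$ as $\|u\|=\sum|u_i|\to\infty$. Fix $u_0$, and take $R>0$ such that $G(u)\le G(u_0)-1$ when $\|u-u_0\|=R$. By concavity, $G(u)\le G(u_0)-\|u-u_0\|/R$ when $\|u-u_0\|\ge R$. Hence $G(u)+\|u\|/R$ is bounded above, that is, $(a-R^{-1}\one)/c\in Q$, and so $c<\tau(a)$. Therefore
$$z^{a-\one}\in\JJ(c\vp)_0\iff c<\tau(a),$$
which is the criterion of Guenancia and Rashkovskii. Applying it to finitely many monomial generators of $\JJ(c\vp)_0$ gives the required $\delta$.
\end{remark}

\section{Cluster points}

\subsection{Cluster points in dimension $2$}

Let $n=2$, and let $x_0$ and $y_0$ be the infima of the first and the second coordinate on $P$. Here is Theorem~\ref{intro} in full.

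\begin{theorem}[{\cite[Theorem 5.7]{KS}}]\label{main}
Let $\vp$ be a toric psh function on $\DD^2$, and consider the conditions
\begin{enumerate}
\item[(i)] $x_0>0$ and the line $x=x_0$ does not meet $P(\vp)$;
\item[(ii)] $y_0>0$ and the line $y=y_0$ does not meet $P(\vp)$.
\end{enumerate}
The set of cluster points of $\Jump(\vp)_0$ is
$$\{k/m : k\in\ZZ_{>0},\ m\in S\},$$
where $S$ consists of $x_0$ if \textup{(i)} holds, together with $y_0$ if \textup{(ii)} holds. In particular, a cluster point exists if and only if \textup{(i)} or \textup{(ii)} holds, and in that case the cluster points form an infinite, unbounded and discrete set.
\end{theorem}

\begin{proof}
By Lemma~\ref{closure}, we have to find the cluster points of $\Lambda$. This set consists of the finite terms of the nondecreasing sequences
$$V_k=\big(\tau(k,q)\big)_{q\ge k},\qquad H_k=\big(\tau(q,k)\big)_{q\ge k}\qquad(k=1,2,\ldots).$$
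All terms of $V_k$ and $H_k$ are at least $\tau(k,k)=k\tau(1,1)$, so a bounded interval meets only finitely many of these sequences. The cluster points of $\Lambda$ are therefore those of the sets of terms of the individual sequences. A nondecreasing sequence contributes its limit if that limit is finite and not attained, and contributes nothing otherwise.

By \eqref{gauge} and $P+\RR^2_{\ge0}\subset P$, we have for every $c>0$
\begin{equation}\label{line}
V_k\text{ has a term}\ \ge c\iff\text{the line } x=k/c \text{ meets } P.
\end{equation}
The line $x=s$ meets $P$ when $s>x_0$ and misses $P$ when $s<x_0$. So the limit of $V_k$ is $k/x_0$, which is finite exactly when $x_0>0$. In that case, \eqref{line} with $c=k/x_0$ says that the limit is attained exactly when the line $x=x_0$ meets $P$. Thus $V_k$ contributes $k/x_0$ if (i) holds, and nothing otherwise. By symmetry, $H_k$ contributes $k/y_0$ if (ii) holds, and nothing otherwise.
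\end{proof}

In the examples we write $s_i=-\log|z_i|$. A negative convex function of $(s_1,\ldots,s_n)\in\RR^n_{>0}$ is psh and bounded above on $\DD^n_*$, so it extends to a toric psh function on $\DD^n$. The use of geometric means of the $s_i$ is borrowed from \cite{G}.

\begin{example}\label{family}
For $\alpha>0$, let $\vp_\alpha=-\alpha s_1-2\sqrt{s_1s_2}$. By homogeneity, $(x,y)\in Q$ if and only if $2\sqrt{s_1s_2}\le(x-\alpha)s_1+ys_2$ for all $s_1,s_2>0$. The inequality of arithmetic and geometric means gives
$$P(\vp_\alpha)=\{(x,y) : x>\alpha,\ (x-\alpha)y\ge1\}.$$
Here (i) holds with $x_0=\alpha$, while $y_0=0$. The cluster points are thus the numbers $k/\alpha$ with $k\in\ZZ_{>0}$. As $\alpha$ varies, we get uncountably many psh functions whose sets of cluster points are nonempty and pairwise distinct. This gives the last assertion of \cite[Theorem 1.2]{KS}.
\end{example}

\subsection{Cluster points in higher dimensions}

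This subsection is not needed for Theorem~\ref{main}. Since Sections 2 and 3 apply to every $n$, they also give a short proof of Seo's description of the cluster points \cite[Theorem 1.1]{S}, with the Newton convex body taken to be closed. For $I\subset\{1,\ldots,n\}$, let $\pr_I:\RR^n\to\RR^I$ be the projection.

\begin{proposition}\label{higher}
A number $c>0$ is a cluster point of $\Jump(\vp)_0$ if and only if there exist $\emptyset\ne I\subsetneq\{1,\ldots,n\}$ and $k\in\ZZ^I_{>0}$ such that
$$k/c\in\overline{\pr_I P}\setminus\pr_I P.$$
\end{proposition}

\begin{proof}
Given $I$ and $k$, let $b_q\in\ZZ^n_{>0}$ have $\pr_I b_q=k$ and all other coordinates equal to $q$. As in \eqref{line}, the nondecreasing sequence $\tau(b_q)$ has a term $\ge t$ if and only if $k/t\in\pr_IP$. Also $k/c\in\overline{\pr_IP}$ if and only if $k/t\in\pr_IP$ for all $0<t<c$. So the stated condition says that $\tau(b_q)$ tends to $c$ without attaining it. This makes $c$ a cluster point of $\Lambda$.

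Conversely, let $\tau(a_j)\to c$ with pairwise distinct values. After passing to a subsequence, each coordinate of $a_j$ is constant or strictly increasing, and then $\tau(a_j)$ increases strictly. Let $I$ index the constant coordinates and let $k=\pr_Ia_j$. The set $I$ is proper since the $a_j$ are distinct, and nonempty since $\tau(a)\ge\tau(\one)\min_ia_i$ for all $a$. Coordinatewise, each $a_j$ is at most some $b_q$ and each $b_q$ is at most some $a_j$. Hence $\tau(b_q)$ also tends to $c$ without attaining it.
\end{proof}

On the other hand, the discreteness in Theorem~\ref{main} fails in dimension $3$, as the following analogue of \cite[Example 5.10]{ELSV} shows.

\begin{example}\label{three}
Let $\vp=-(\sqrt{s_1}+\sqrt{s_2}+\sqrt{s_3})^2$ on $\DD^3$. Expanding the square shows that it is convex in $s$. By homogeneity and the Cauchy--Schwarz inequality, with equality at $s_i=\lambda_i^{-2}$,
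$$P=\Big\{\lambda\in\RR^3_{>0} : \sum_i\frac1{\lambda_i}\le1\Big\},\qquad \tau(a)=\Big(\frac1{a_1}+\frac1{a_2}+\frac1{a_3}\Big)^{-1}.$$
For each $p\in\ZZ_{>0}$, the jumping numbers $\tau(1,p,q)$ increase strictly to $p/(p+1)$ as $q\to\infty$. So all the numbers $p/(p+1)$ are cluster points, and they accumulate at the cluster point $1$.
\end{example}

\begin{remark}
In its arXiv version, \cite[Theorem 1.1]{S} also asserts that the set of cluster points is discrete for every $n$. Example~\ref{three} contradicts that assertion. The argument there treats an infinite family of affine subspaces with one common coordinate as being asymptotic to a single dilate of $P$. In the example, the line $\{\lambda_1=1,\ \lambda_2=p\}$ is asymptotic to $\frac{p}{p+1}P$, and this dilate depends on $p$.
\end{remark}

\end{document}
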